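\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\BD}{\mathbf{D}^b}
\newcommand{\BE}{\mathbf{E}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\NHH}{NHH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Sharp bounds for the height of exceptional collections]{Sharp bounds for the height of exceptional collections\\ and a quasiphantom of height three}
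\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CA$ be the orthogonal to an arbitrary exceptional collection of line bundles on a complex surface $X$ with nef canonical class. We prove that the restriction $\HH^k(X)\to\HH^k(\CA)$ is bijective for $k\le 1$, and we compute its kernel for $k=2$. The height of the collection is at least $2$, and at least $3$ if the canonical class is ample. Both bounds are optimal. In particular, we construct a quasiphantom of height $3$ on a Godeaux surface with ample canonical class; it has more first order deformations than the surface. For nonminimal surfaces, and for exceptional complexes, the height is unbounded below. Nevertheless, for any collection of $n$ objects on any variety of dimension $d$ the restriction is injective in degrees up to $d-n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective variety over $\C$, and let $\BD(X)=\langle\CA,\CB\rangle$, where $\CB$ is generated by an exceptional collection. Kuznetsov \cite[Theorem 4.2]{K15} attached to the collection a number $h$, its height, and proved that the restriction morphism
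\[
\res^k\colon \HH^k(X)\to\HH^k(\CA)
\]
is bijective for $k\le h-2$ and injective for $k=h-1$. To use this theorem one first has to compute $h$. Our aim is to determine what holds without such a computation.

The case of most interest is that of line bundles on a minimal surface, which is the source of many quasiphantoms, that is, nonzero categories $\CA$ with vanishing Hochschild homology. Here the height has been computed example by example. It equals $4$ for the collections on the classical Godeaux, Burniat and Beauville surfaces treated in \cite{K15}, so these quasiphantoms have the same formal deformations as the surfaces; see \cite{Co,Le} for further examples. The best general estimate known to us is due to Lin and Zhang \cite[Proposition 3.16]{LZ1}. They prove $h\ge1$ for line bundles on a surface whose canonical class $K$ is nef, or just nonnegative on the components of the zero divisors of the morphisms in the collection. This gives the injectivity of $\res^0$. In \cite{LZ2} they develop a version of the height with coefficients.

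Our first result is the optimal form of this estimate for nef $K$. Let $L_1,\dots,L_n$ be any exceptional collection of line bundles on such a surface, and extend it by $L_{i+n}=L_i(-K)$. Let $\nu$ be the number of pairs $i<j<i+n$, up to translation by $n$, for which there is a morphism $L_i\to L_j$ that is nonzero, does not factor through an intermediate $L_a$, and has zero divisor of canonical degree $0$. We prove in Theorem~\ref{main} that
\[
\res^k \text{ is an isomorphism for } k\le 1,
\qquad
\dim\Ker(\res^2)=\nu,
\]
and that $h=2$ if $\nu>0$, while $h\in\{3,4\}$ if $\nu=0$. In particular, if $K$ is ample then $h\ge3$ and $\res^2$ is injective. Thus the infinitesimal Torelli theorem holds for the orthogonal of every collection of line bundles on such a surface.

The proof starts from two ideas of \cite{LZ1}: morphisms between the $L_i$ form chains and act injectively on $\Ext^1$, and Kuznetsov's complex can be filtered by the number of factors of positive degree. We extend the first to the whole sequence $(L_i)_{i\in\ZZ}$, where injectivity fails in exactly $\nu$ places per period, and refine the second in a cyclically symmetric way. We then show by a trace computation that these failures give $\nu$ independent classes in $\HH^2(X)$.

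The known examples suggest more, namely that for ample $K$ the height is always $4$, at least when $\CA$ is a quasiphantom. Our second result is that this is false. In Theorem~\ref{godeaux} we construct a Godeaux surface with ample $K$ and an exceptional collection of $11$ line bundles of height $3$, whose orthogonal is a quasiphantom with
\[
\dim\HH^2(\CA)>\dim\HH^2(X)=8.
\]
We also show that neither hypothesis of Theorem~\ref{main} can be removed. The height is unbounded below for line bundles on nonminimal surfaces, and for exceptional complexes on one fixed surface with ample $K$ (Propositions~\ref{nonminimal} and~\ref{complexes}).

Our last result concerns arbitrary varieties and collections. If the collection consists of $b$ blocks, then $\res^k$ is injective for $k\le\dim X-b$, whatever the height, and this range is optimal (Theorem~\ref{general}).

Two questions are left open. We have no complete criterion distinguishing height $3$ from height $4$. We also do not know whether $\res^2$ is injective for every collection of complexes on a surface with ample $K$.

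\section{Preliminaries}

\subsection{Normal Hochschild cohomology}\label{ss-nhh}

Put $d=\dim X$ and $\omega=\CO_X(K)$. We recall what we need from \cite[\S\S2.5, 3]{K15}. Let $Q\to\CO_\Delta$ be the morphism on $X\times X$ from the kernel of the projection onto $\CB$. The {\sf normal Hochschild cohomology} is $\NHH^k(\CB)=\Hom(\CO_\Delta,Q[k])$, and there is an exact sequence
\begin{equation}\label{les}
\dots\to\NHH^k(\CB)\xrightarrow{\ \rho\ }\HH^k(X)\xrightarrow{\ \res^k\ }\HH^k(\CA)\to\NHH^{k+1}(\CB)\to\cdots
\end{equation}
The {\sf height} is the least $k$ with $\NHH^k(\CB)\neq0$. Equivalently, $\NHH^k(\CB)$ is the cohomology in degree $k-d$ of the Hochschild chain complex of $\CB$ with coefficients in the bimodule $\RHom(-,-\otimes\omega^{-1})$. For $\CB=\BD(X)$ this complex computes $\HH^k(X)$, and $\rho$ is induced by the inclusion of complexes.

\subsection{Trace classes}\label{ss-trace}

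A morphism $\varphi\colon T\to T\otimes\omega^{-1}$ is a Hochschild cycle of length zero. So it has a class $[\varphi]\in\HH^d(X)$, and $\res^d[\varphi]=0$ if $T\in\CB$.

Such classes can be detected as in the categorical Lefschetz formula \cite{Po}. Let $\theta\colon T'\to T'\otimes\omega$ be a morphism. Any $\varphi\colon F\to G\otimes\omega^{-1}$ induces a map
\begin{equation}\label{operator}
\RHom(T',F)\to\RHom(T',G),\qquad f\mapsto((\varphi\circ f)\otimes\omega)\circ\theta .
\end{equation}
This is a morphism of bimodules over the DG-functor $\RHom(T',-)\colon\BD(X)\to\BD(\C)$. By functoriality of Hochschild chains we get a linear form $\HH^d(X)\to\C$. Its value on the class of $\varphi\colon T\to T\otimes\omega^{-1}$ is the supertrace of \eqref{operator} on $\Ext^\bullet(T',T)$.

\subsection{Helices}

Now let $X$ be a surface and $\CB=\langle L_1,\dots,L_n\rangle$, where $n\ge1$ and the $L_i$ are line bundles. Then $p_g(X)=q(X)=0$. The {\sf helix} of the collection is the sequence $(L_i)_{i\in\ZZ}$ with $L_{i+n}=L_i(-K)$. By Serre duality
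\begin{equation}\label{helix}
\RHom(L_j,L_i)=0\qquad\text{for } i<j<i+n.
\end{equation}

\begin{lemma}\label{rotation}
The kernel of $\res^k$ is the same for all the collections $L_{i+1},\dots,L_{i+n}$.
\end{lemma}

\begin{proof}
It is enough to compare $i=0$ and $i=-1$. Let $\alpha$ be the embedding functor of $\CA$. Then $\HH^\bullet(\CA)=\Ext^\bullet(\alpha,\alpha)$, and restriction sends $\xi$ to $\xi\alpha$. We have $\CA\subset{}^\perp L_0$, and left mutation through $L_0$ gives an embedding $\alpha'$ of $\CA$ with image $\langle L_0,\dots,L_{n-1}\rangle^\perp$. The cone of $\alpha\to\alpha'$ takes values in $\langle L_0\rangle$, so
$\Ext^\bullet(\alpha,\alpha)\cong\Ext^\bullet(\alpha,\alpha')\cong\Ext^\bullet(\alpha',\alpha')$.
By naturality $\xi\alpha$ corresponds to $\xi\alpha'$.
\end{proof}

By \cite[Proposition 3.7]{K15} the space $\NHH^\bullet(\CB)$ is computed by a bicomplex. The first page $\BE_1$ of its spectral sequence is the direct sum of the spaces
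\begin{equation}\label{word}
\Ext^{k_0}(L_{a_0},L_{a_1})\otimes\dots\otimes\Ext^{k_{p-1}}(L_{a_{p-1}},L_{a_p})\otimes\Ext^{k_p}(L_{a_p},L_{a_0+n})
\end{equation}
with $1\le a_0<\dots<a_p\le n$. We call \eqref{word} a {\sf word} and regard its {\sf vertices} $a_s$ as elements of $\ZZ/n$, so that the factors are arranged cyclically. The total degree of the word is
\begin{equation}\label{degree}
3+\sum_{s=0}^p(k_s-1).
\end{equation}
For $p\ge1$ the differential $d_1$ is the signed sum of the $p+1$ maps which delete a vertex and compose the two factors adjacent to it. The differential $d_r$ decreases $p$ by $r$ and $\sum k_s$ by $r-1$.

Note that for $1\le i\le n$
\begin{equation}\label{top}
H^2(X,\omega^{-1})=\Ext^2(L_i,L_{i+n})\to\NHH^4(\CB)\quad\text{is injective.}
\end{equation}
Indeed, its composition with $\rho$ is induced by $L_i^\vee\otimes L_i\to\mathbf{L}\Delta^*\CO_\Delta$, and this morphism is split by $\mathbf{L}\Delta^*\CO_\Delta\to\CO_X$.

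\section{Morphisms in a helix}

In this section and the next, $X$ is a surface with nef canonical class and $(L_i)$ is the helix of an exceptional collection of line bundles.

\subsection{Links}

\begin{definition}
A {\sf link} is a pair $(i,j)$ with $i<j<i+n$ and $\Hom(L_i,L_j)\ne0$. Its {\sf degree} is $K\cdot D$, where $D$ is the zero divisor of a nonzero morphism $L_i\to L_j$.
\end{definition}

\begin{lemma}\label{long}
We have $H^0(X,\omega^2)\neq0$, and $\Hom(L_i,L_c)=0$ for $i+n\le c<i+2n$. In particular $H^0(X,\omega^{-1})=0$, and if $(i,j)$ and $(j,c)$ are links then so is $(i,c)$.
\end{lemma}

\begin{proof}
The first claim is Castelnuovo's criterion, as $q(X)=0$ and $X$ is not rational. A bicanonical section embeds $\Hom(L_i,L_c)$ into $\Hom(L_i,L_{c-n}\otimes\omega)=\Ext^2(L_{c-n},L_i)^\vee$, which is zero because $i\le c-n<i+n$.
\end{proof}

Part (a) of the next lemma is essentially \cite[Lemma 3.2 and Proposition 3.4]{LZ1}. We repeat the argument, since part (b) uses the same ingredients.

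\begin{lemma}\label{injective}
Let $(i,j)$ be a link, let $s\colon L_i\to L_j$ be nonzero, and consider the maps $s^*\colon\Ext^k(L_j,L_c)\to\Ext^k(L_i,L_c)$.
\begin{itemize}
\item[(a)] If $j\le c<i+n$, then $s^*$ is bijective for $k=0$ and injective for $k=1$. In particular $\Hom(L_i,L_j)=\C s$.
\item[(b)] If $c=i+n$ and $k=1$, then $\Ker s^*$ is one-dimensional if the link has degree $0$, and is zero otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be the divisor of $s$. Since $\CO_X(-D)$ is acyclic, $H^0(\CO_D)=\C$ and $H^1(\CO_D)=0$. Hence a line bundle on $D$ is determined by its degrees on the components (\cite[Theorem 1.7]{Ar}, \cite[Lemma 3.3]{LZ1}). As $K$ is nef, $\omega|_D\cong\CO_D(Z)$ for an effective Cartier divisor $Z\subset D$, which is empty exactly when $K\cdot D=0$. We use the exact sequence
\[
0\to\Hom(L_j,L_c)\to\Hom(L_i,L_c)\to H^0(D,L_c\otimes L_i^{-1})\to\Ext^1(L_j,L_c)\to\Ext^1(L_i,L_c).
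\]

In case (a) we have $H^1(D,L_j\otimes L_c^{-1})=0$. For $c=j$ this was noted above, and for $c>j$ it follows from \eqref{helix}. Twisting by $\CO_D(Z)$ preserves this vanishing. By Serre duality on $D$ the middle term of the sequence is zero.

In case (b) the second term is zero by Lemma~\ref{long}, and the middle term is $H^0(\CO_D(-Z))\subset H^0(\CO_D)=\C$.
\end{proof}

If some link starts at $c$, we denote by $c^+$ the least $j$ such that $(c,j)$ is a link, and call the link $(c,c^+)$ {\sf primitive}. By Lemmas~\ref{long} and~\ref{injective}(a), the links starting at $c$ end precisely at the iterated successors $c^+,c^{++},\dots$. We denote their number by $\ell(c)$. It is finite, depends only on $c$ modulo $n$, and satisfies $\ell(c^+)=\ell(c)-1$. Moreover,
\begin{equation}\label{primitive}
\Hom(L_a,L_{c^+})=0\qquad\text{for } c<a<c^+.
\end{equation}
Otherwise Lemma~\ref{injective}(a), applied to the dual helix $(L_{-i}^{-1})$, would give $\Hom(L_c,L_a)\cong\Hom(L_c,L_{c^+})\ne0$. In particular the map $c\mapsto c^+$ is injective. So the primitive links form a disjoint union of paths on the vertex set $\ZZ/n$.

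\subsection{Nodal links}

\begin{definition}
A link is {\sf nodal} if it is primitive and has degree $0$. We denote by $\nu$ the number of nodal links up to translation by $n$.
\end{definition}

For a nodal link $(c,c^+)$ with divisor $D$ put $T_c=L_{c^+}/L_c$. This is a line bundle on $D$. We saw that $\omega|_D$ is trivial, so we can fix an isomorphism $\theta_c\colon T_c\to T_c\otimes\omega$. Thus $T_{c+n}\cong T_c$, and for any two nodal links
\begin{equation}\label{serre}
\Ext^k(T_e,T_c)\cong\Ext^{2-k}(T_c,T_e)^\vee .
\end{equation}
Since $H^0(\CO_D)=\C$ and $\chi(T_c,T_c)=-D^2=2$, we have $\Ext^\bullet(T_c,T_c)=\C\oplus\C[-2]$.

\begin{lemma}\label{spherical}
Let $(c,c^+)$ and $(e,e^+)$ be nodal links with $c\not\equiv e \pmod n$. Then $\Ext^\bullet(T_e,T_c)=\C[-1]$ if $e\equiv c^+$ or $c\equiv e^+$, and $\Ext^\bullet(T_e,T_c)=0$ otherwise.
\end{lemma}

\begin{proof}
The complex $\RHom(L_a,T_c)$ depends only on $a$ modulo $n$. It is $\C$ for $a=c^+$ and zero for $c^+<a<c+n$. For $c<a<c^+$ it equals $\RHom(L_a,L_{c^+})$. By \eqref{primitive} and Lemma~\ref{injective}(a) it has no cohomology in degree $0$ for $c\le a<c^+$. Since $e^+\not\equiv c^+$, we get $\Hom(T_e,T_c)\subset\Hom(L_{e^+},T_c)=0$. By symmetry and \eqref{serre}, also $\Ext^2(T_e,T_c)=0$.

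If $e^+$ is not congruent to an element of $[c,c^+)$, then $\RHom(L_{e^+},T_c)=0$. Hence $\Ext^1(T_e,T_c)=\Hom(L_e,T_c)$, which is $\C$ for $e\equiv c^+$ and zero otherwise. If $c^+$ is not congruent to an element of $[e,e^+)$, we exchange $c$ and $e$ and use \eqref{serre}.

In the remaining case we can translate $e$ so that $c\le e^+-n<e\le c^+$. Both outer inequalities are strict, since a composition of links is a link. Riemann--Roch and \eqref{helix} give $\chi(L_a,L_b)=K\cdot L_a-K\cdot L_b$ for $a<b<a+n$. Therefore
\[
-\dim\Ext^1(T_e,T_c)=\chi(L_{e^+-n},L_{c^+})-\chi(L_e,L_{c^+})=K\cdot L_{e^+-n}-K\cdot L_e=K^2\ge0,
\]
so $\Ext^1(T_e,T_c)=0$.
\end{proof}

The next statement is similar to the theorem of Burns and Wahl \cite{BW} that $(-2)$-curves contribute independently to $H^1(X,T_X)$.

\begin{proposition}\label{lower}
We have $\dim\Ker(\res^2)\ge\nu$.
\end{proposition}

\begin{proof}
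Let $\xi_c\in\HH^2(X)$ be the class of $\theta_c^{-1}\otimes\omega^{-1}\colon T_c\to T_c\otimes\omega^{-1}$. Since $T_c\in\langle L_c,\dots,L_{c+n-1}\rangle$, Lemma~\ref{rotation} shows that $\res^2\xi_c=0$. By \S\ref{ss-trace}, the linear form attached to $\theta_e$ takes on $\xi_c$ the value $a_{ec}$ equal to the supertrace of
\[
\sigma\colon\Ext^\bullet(T_e,T_c)\to\Ext^\bullet(T_e,T_c),\qquad \sigma(f)=\theta_c^{-1}\circ(f\otimes\omega)\circ\theta_e .
\]
It suffices to show that the $\nu\times\nu$ matrix $(a_{ec})$ is invertible.

The operators $\sigma$ respect composition. They act trivially on $\Hom(T_c,T_c)$. They also act trivially on $\Ext^2(T_c,T_c)$, because $(f\otimes\omega)\circ\theta_c$ and $\theta_c\circ f$ have the same Serre trace, and the trace on $\Ext^2(T_c,T_c\otimes\omega)$ is injective. So $a_{cc}=2$. If $e\equiv c^+$, the composition $\Ext^1(T_e,T_c)\otimes\Ext^1(T_c,T_e)\to\Ext^2(T_c,T_c)$ is an isomorphism of one-dimensional spaces, so $a_{ec}a_{ce}=1$. The remaining entries vanish by Lemma~\ref{spherical}. Thus the matrix is a direct sum of tridiagonal blocks. A block of size $r$ has the same determinant as the Cartan matrix of type $A_r$, namely $r+1$.
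\end{proof}

\section{Height of a collection of line bundles}

\subsection{Degrees up to two}

\begin{theorem}\label{main}
Let $X$ be a smooth projective surface with nef canonical class, let $\CB$ be generated by a nonempty exceptional collection of line bundles, and let $\CA=\CB^\perp$. Then
\[
\NHH^k(\CB)=0\ \text{ for } k\le1,\qquad \dim\NHH^2(\CB)=\nu,\qquad \NHH^4(\CB)\ne0 .
\]
The morphism $\HH^k(X)\to\HH^k(\CA)$ is an isomorphism for $k\le1$, and for $k=2$ its kernel has dimension $\nu$.
\end{theorem}

\begin{proof}
We bound the cohomology of $(\BE_1,d_1)$. Call a vertex of a word {\sf marked} if the factor ending at it has positive degree. Every nonzero word has a marked vertex, since otherwise the composition of its factors would give a nonzero section of $\omega^{-1}$. Let $C\subset\ZZ/n$ be the set of marked vertices.

Deleting an unmarked vertex does not change $C$. Deleting a marked vertex $c$ decreases $|C|$ if the factor starting at $c$ has positive degree. Otherwise it replaces $c$ by one of its iterated successors. So the lexicographic order of the pairs $(|C|,\sum_{c\in C}\ell(c))$ defines a finite filtration of $(\BE_1,d_1)$, and in the associated graded complex only unmarked vertices are deleted.

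For $c<c'\le c+n$ and $k\in\{1,2\}$ let $\Sigma^k(c,c')$ be the complex whose $m$-th term, for $m\ge0$, is
\[
\bigoplus_{c=b_0<b_1<\dots<b_m<c'}\Hom(L_{b_0},L_{b_1})\otimes\dots\otimes\Hom(L_{b_{m-1}},L_{b_m})\otimes\Ext^k(L_{b_m},L_{c'}).
\]
We place this term in degree $k-1-m$. The differential is the alternating sum of the deletions of $b_1,\dots,b_m$. Put $\Sigma=\Sigma^1\oplus\Sigma^2$. Cutting each word at its marked vertices and using \eqref{degree}, we identify the associated graded complex, with the usual signs, with
\begin{equation}\label{graded}
\bigoplus_{r\ge1}\ \bigoplus_{1\le c_1<\dots<c_r\le n}\Sigma(c_1,c_2)\otimes\dots\otimes\Sigma(c_{r-1},c_r)\otimes\Sigma(c_r,c_1+n)[-3].
\end{equation}

If $c^+$ is undefined or $c^+\ge c'$, then $\Sigma^k(c,c')$ is the space $\Ext^k(L_c,L_{c'})$ in degree $k-1$. If $c^+<c'$, then $\Sigma^k(c,c')$ is quasiisomorphic to its subcomplex
\begin{equation}\label{twoterm}
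\Hom(L_c,L_{c^+})\otimes\Ext^k(L_{c^+},L_{c'})\to\Ext^k(L_c,L_{c'}),
\end{equation}
placed in degrees $k-2$ and $k-1$. Indeed, in the quotient the deletion of $b_1$ maps the summands with $b_1=c^+$ isomorphically onto those with $b_1>c^+$, by Lemma~\ref{injective}(a).

So $\Sigma(c,c')$ can have cohomology in a negative degree only through the kernel of \eqref{twoterm} for $k=1$. By Lemma~\ref{injective} this kernel is zero unless $c'=c+n$ and the link $(c,c^+)$ is nodal, and then it is one-dimensional and sits in degree $-1$. A factor with $c'=c+n$ occurs in \eqref{graded} only when $r=1$. Hence the cohomology of \eqref{graded} vanishes in degrees $\le1$ and has dimension $\nu$ in degree $2$. It follows that $\NHH^{\le1}(\CB)=0$ and $\dim\NHH^2(\CB)\le\nu$.

By Proposition~\ref{lower} the image of $\rho\colon\NHH^2(\CB)\to\HH^2(X)$ has dimension at least $\nu$. So $\dim\NHH^2(\CB)=\nu$ and $\rho$ is injective in degree $2$. The claims about restriction now follow from \eqref{les}. Finally, $H^2(X,\omega^{-1})=H^0(X,\omega^2)^\vee\neq0$, so $\NHH^4(\CB)\ne0$ by \eqref{top}.
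\end{proof}

\begin{corollary}\label{ample}
If $K$ is ample, or more generally if $K$ is nef and $X$ has no $(-2)$-curves, then every exceptional collection of line bundles on $X$ has height $3$ or $4$, and $\HH^2(X)\to\HH^2(\CA)$ is injective.
\end{corollary}

\begin{proof}
A component $\Gamma$ of the divisor of a nodal link has $H^1(\CO_\Gamma)=0$ and $K\cdot\Gamma=0$, so it is a $(-2)$-curve. Hence $\nu=0$.
\end{proof}

\subsection{Degree three}

\begin{proposition}\label{three}
Assume that $K$ is ample. If there is a link of degree at least $2$, then the height is $3$. For a primitive link of degree $\delta$ one has $\dim\NHH^3(\CB)\ge\delta-1$.
\end{proposition}

\begin{proof}
By Kodaira vanishing and Lemma~\ref{injective}(b),
\begin{equation}\label{kodaira}
H^0(\CO_X(-D-K))=H^1(\CO_X(-D-K))=0
\end{equation}
if $D$ is zero or is the divisor of a link. Let $I=\{c,c^+\}$ or $I=\{c,c^+,c^{++}\}$, and let $\CB_I\subset\CB$ be generated by the members of the collection whose indices lie in $I$ modulo $n$.

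We first show that $\NHH^3(\CB_I)\to\NHH^3(\CB)$ is injective. It suffices to show that the quotient of the two bicomplexes has no cohomology in degree $2$. We filter its first page as in the proof of Theorem~\ref{main}. The graded complex is the quotient of \eqref{graded} by the analogous complex for $\CB_I$, which is built from subcomplexes $\Sigma_I(a,a')\subset\Sigma(a,a')$. All of the latter have cohomology in degrees $\ge0$. So it suffices to check that $H^0(\Sigma_I(a,a'))\to H^0(\Sigma(a,a'))$ is injective for $a\in I$ and $a'\in I+n\ZZ$. If $a$ is not the last element of $I$, the inclusion is a quasiisomorphism by the description \eqref{twoterm}. If $a$ is the last element, then $a'\in I+n$ and $H^0(\Sigma_I(a,a'))=\Ext^1(L_a,L_{a'})=0$ by \eqref{kodaira}.

Let $I=\{c,c^+\}$ and let $D$ be the divisor of this link. By \eqref{word} and \eqref{kodaira},
\[
\NHH^3(\CB_I)=\Ker\big(H^2(\CO_X(-D-K))\to H^2(\CO_X(-K))\big)=H^1(\CO_D(-K)),
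\]
and this space has dimension $K\cdot D-1$. This proves the second claim.

For the first claim it remains to treat $I=\{c,c^+,c^{++}\}$, where both primitive links have degree $1$. Let $s_1,s_2$ be the two morphisms and $D_1,D_2$ their divisors. These are integral curves of self-intersection $-3$, and $\chi(\CO_X(-D_1-D_2))=0$ gives $D_1\cdot D_2=1$. Let $x=D_1\cap D_2$. For any line bundle $N$ we have the Koszul sequence
\[
0\to N\to N(D_1)\oplus N(D_2)\to N(D_1+D_2)\otimes\CI_x\to0 .
\]
Take $N=\CO_X$. All sections of $\CO_X(D_1+D_2)$ vanish at $x$, so we obtain $\eta_i\in H^1(\CO_X(D_i))$, not both zero, with $s_2\eta_1=s_1\eta_2$. Take $N=\CO_X(-D_1-D_2-K)$. By \eqref{kodaira} we obtain a nonzero $w\in H^2(N)$ with $s_1w=s_2w=0$. Also $\eta_iw=0$ for degree reasons. So, for a suitable sign,
\[
s_1\otimes\eta_2\otimes w\pm\eta_1\otimes s_2\otimes w
\]
is a nonzero $d_1$-cycle of total degree $3$ for $\CB_I$. It is not hit by any differential, as $p=2$ is maximal. Its image under $d_2$ lies in the term with $p=0$ and total degree $4$. That term is a quotient of a single copy of $H^2(X,\omega^{-1})$, because the maps $s_i\colon H^2(\CO_X(-D_i-K))\to H^2(X,\omega^{-1})$ are onto. By \eqref{top} the image is zero. Hence $\NHH^3(\CB_I)\ne0$.
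\end{proof}

\section{Examples}

The examples in this section show that the bounds above are attained and that their hypotheses are needed.

\subsection{Enriques surfaces}

Let $X$ have nef $K$ and $p_g=q=0$, and let $\Gamma\subset X$ be a $(-2)$-curve. By Theorem~\ref{main} the pair $(\CO_X,\CO_X(\Gamma))$ has height $2$.

More generally, an Enriques surface has an exceptional collection of $10$ line bundles which splits into $c$ mutually orthogonal groups, with consecutive members of a group differing by a $(-2)$-curve \cite[Proposition 1.4]{LSZ}. For $1\le i<j\le10$ we have $\Hom(L_j,L_{i+10})=\Ext^2(L_i,L_j)^\vee=0$, so $\nu=10-c$.

\begin{corollary}
For the orthogonal $\CA$ of such a collection, $\HH^k(X)\cong\HH^k(\CA)$ for $k\le1$, and the kernel of $\HH^2(X)\to\HH^2(\CA)$ has dimension $10-c$.
\end{corollary}

\subsection{Godeaux surfaces}

Let $\zeta$ be a primitive fifth root of unity, and let $G=\ZZ/5$ act on $\PP^3$ by $x_i\mapsto\zeta^ix_i$ for $1\le i\le4$. Let $Y$ be a smooth quintic given by an invariant form and missing the four fixed points. Then $X=Y/G$ is a Godeaux surface: $K$ is ample, $K^2=1$, $p_g=q=0$ and $\pi_1(X)=\ZZ/5$. Each numerical class contains five line bundles, and $\Num X=\ZZ K\oplus E_8(-1)$. By a curve we mean an integral curve, and degrees are taken with respect to $K$. By adjunction and the Hodge index theorem, a curve of degree $1$ is smooth rational with square $-3$, or has arithmetic genus $1$ and square $-1$, or is numerically equivalent to $K$.

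\begin{theorem}\label{godeaux}
There is a Godeaux surface $X$ as above with an exceptional collection of $11$ line bundles of height $3$. Its orthogonal $\CA$ is a quasiphantom, and $\dim\HH^2(\CA)>\dim\HH^2(X)=8$. In particular, the formal deformation spaces of $\CA$ and $\BD(X)$ are not isomorphic.
\end{theorem}

We obtain $X$ by deforming the classical Godeaux surface $X_0=Y_0/G$, given by $F_0=x_1^5+x_2^5+x_3^5+x_4^5$. The deformation will keep two rational curves of degree $1$ and lose all the curves of degree $1$ and genus $1$.

\begin{lemma}\label{elliptic}
A curve $E\subset X_0$ with $K\cdot E=1$ and $E^2=-1$ does not extend to the first order deformation given by $F_0+\varepsilon\,x_1x_2^3x_3$.
\end{lemma}

\begin{proof}
The preimage $\tilde E\subset Y_0$ is connected, since otherwise $E$ would be isomorphic to a line. So nontrivial torsion line bundles of $X_0$ stay nontrivial on $E$. We have $\omega_{Y_0}\cong\CO(1)$ equivariantly, so the twisted normal bundle sequence reads
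\[
0\to\omega_{\tilde E}\to N_{\tilde E/\PP^3}(1)\to\CO_{\tilde E}(6)\to0 .
\]
The Euler sequence gives a generically surjective map $\CO_{\tilde E}(2)^{\oplus4}\to N_{\tilde E/\PP^3}(1)$, so the middle term has no $H^1$. Passing to invariants, we see that the image $H$ of $H^0(N_{\tilde E/\PP^3}(1))^G$ is a hyperplane in the six-dimensional space $W=H^0(\CO_E(6K))$.

The space $H^0(\CO_{\tilde E}(1))$ has a basis of eigenvectors $x_0,x_1,\dots,x_4$. Here $x_0$ is invariant and the others are the coordinates, which do not vanish on $\tilde E$ because $E\not\equiv K$. Each $x_i$ is a section of a line bundle of degree $1$ on $E$ and vanishes at one smooth point $P_i\in E$. These five points are distinct, as the five line bundles are.

For an effective divisor $Z$ supported at the $P_i$, let $W(Z)\subset W$ consist of the sections vanishing on $Z$. If $\deg Z\le5$ then $\dim W(Z)=6-\deg Z$. Hence
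\begin{equation}\label{span}
W(Z)+W(Z')=W(\min(Z,Z'))\qquad\text{if }\deg\max(Z,Z')\le5 .
\end{equation}
Since $\partial F_0/\partial x_i=5x_i^4$, the hyperplane $H$ contains $W(4P_i)$ for $1\le i\le4$.

Suppose that $E$ extends. Then $x_1x_2^3x_3$ is the image of a section of $N_{\tilde E/\PP^3}$, so $x_0x_1x_2^3x_3\in H$. Together with $W(4P_2)$ this element spans $W(3P_2)$. So $H$ contains $x_2^3x_3^3$, which together with $W(4P_3)$ spans $W(3P_3)$. So $H$ contains $x_1^2x_3^3x_4$. It also contains $x_1^4x_3^2$, and these two sections span $W(2P_1+2P_3)$. Now \eqref{span} gives first $W(2P_3)\subset H$, and then $W=W(2P_3)+W(3P_2)\subset H$, a contradiction.
\end{proof}

\begin{lemma}\label{surface}
There is a Godeaux surface $X$ with no curve of degree $1$ and square $-1$, which contains smooth rational curves $\Lambda,\Lambda'$ of degree $1$ such that $\Lambda\cdot\Lambda'=1$ and $\Lambda+\Lambda'$ is not divisible by $2$ in $\Num X$.
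\end{lemma}

\begin{proof}
For fifth roots of unity $a,b$ the quintic $Y_0$ contains the lines
\[
\lambda_{a,b}=\{x_1=-ax_2,\ x_3=-bx_4\},\qquad \mu_{a,b}=\{x_1=-ax_4,\ x_2=-bx_3\}.
\]
Two distinct lines of the same family meet if and only if they share one of the two parameters, and $\lambda_{a,b}$ meets $\mu_{a',b'}$ if and only if $a'=abb'$. The generator of $G$ multiplies the parameters of $\lambda$ by $(\zeta^{-1},\zeta^{-1})$ and those of $\mu$ by $(\zeta^{-3},\zeta^{-1})$. So each orbit consists of disjoint lines. The images $\Lambda,\Lambda',\Lambda''$ of $\lambda_{1,1},\mu_{1,1},\lambda_{\zeta,1}$ are smooth rational curves of degree $1$ with
\[
\Lambda\cdot\Lambda'=1,\qquad\Lambda'\cdot\Lambda''=1,\qquad\Lambda\cdot\Lambda''=2 .
\]
In particular $(\Lambda+\Lambda')\cdot\Lambda''$ is odd.

Consider the scheme of triples $(F,\lambda,\mu)$, where $F$ is an invariant quintic form vanishing on the lines $\lambda$ and $\mu$. We linearize the equations $F|_\lambda=F|_\mu=0$ at $(F_0,\lambda_{1,1},\mu_{1,1})$. Use coordinates $(u,w)=(x_2,x_4)$ on $\lambda_{1,1}$ and $(u,w)=(x_4,x_3)$ on $\mu_{1,1}$. The motions of each line contribute exactly the quintics in the ideal $(u^4,w^4)$. Modulo these ideals, and up to signs, five invariant monomials restrict as follows:
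\[
\begin{array}{c|ccccc}
 & x_1^3x_3x_4 & x_1x_2x_4^3 & x_1^2x_2^2x_4 & x_1^2x_2x_3^2 & x_1x_2^3x_3\\ \hline
\lambda_{1,1} & u^3w^2 & u^2w^3 & 0 & u^3w^2 & 0\\
\mu_{1,1} & 0 & 0 & u^3w^2 & u^2w^3 & 0
\end{array}
\]
The first four columns show that the linearization is surjective, so the scheme is smooth at this point. By the last column, there is a family $F_t=F_0+t\,x_1x_2^3x_3+O(t^2)$ over a disc along which both lines deform. Thus $\Lambda$ and $\Lambda'$ deform to the surfaces $X_t$, with the same numerical properties.

All line bundles extend over this family, and only finitely many have degree $1$ and square $-1$. If one of them had sections for all $t$, it would have a section on the total space that is nonzero on $X_0$. Its zero divisor would contradict Lemma~\ref{elliptic}. By semicontinuity we can take $X=X_t$ for small $t\ne0$.
\end{proof}

We fix such a surface $X$.

\begin{lemma}\label{twists}
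Let $M\in\Num X$ satisfy $K\cdot M=2$ and $M^2=0$. At least one line bundle of class $M$ has no sections. If $M-K$ is not the class of a curve, then at least three have none.
\end{lemma}

\begin{proof}
If $M-K$ is the class of a curve $\Gamma$, then $\Gamma^2=-3$, so $\Gamma\cong\PP^1$ and $H^0(\CO_X(K+\Gamma))=0$.

Otherwise, an effective divisor of class $M$ is either a curve, or a sum of two $(-3)$-curves of degree $1$ with intersection number $3$. So it is reduced and connected. Two distinct such divisors have no common component, because numerically equivalent curves of negative square coincide. Since $M^2=0$, they are disjoint.

Suppose that $M_1,M_2,M_3$ are such divisors, no two linearly equivalent. The Stein factorization of the pencil spanned by $5M_1$ and $5M_2$ is a fibration over $\PP^1$ which contracts all three. By Zariski's lemma it has fibres $mM_1,mM_2,mM_3$ for some $m$, and $m>1$ since the $M_i$ are not linearly equivalent. Then $\pi_1(X)=\ZZ/5$ surjects onto $(\ZZ/m)^2$, which is absurd.
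\end{proof}

As in \cite{BBS}, we now choose a numerically exceptional sequence and then adjust it by torsion. The sequence comes from a toric system in the sense of \cite{HP}.

\begin{proof}[Proof of Theorem~\ref{godeaux}]
Put $D=\Lambda+\Lambda'$, so that $K\cdot D=2$ and $D^2=-4$. The vector $D-2K\in E_8(-1)$ has square $-8$ and is not divisible by $2$. The Weyl group is transitive on the $17280$ such vectors (see \cite[Ch.~4, \S8.1]{CS}). So $\Num X$ has an orthogonal basis $e_0,\dots,e_8$ with $e_0^2=1$ and $e_i^2=-1$ for $i>0$, in which
\[
K=-3e_0+e_1+\dots+e_8,\qquad D=e_1-e_2-e_3-e_4 .
\]
Put $g=2e_0-e_1-e_5-e_6-e_7-e_8$ and
\[
(l_1,\dots,l_{11})=(-D,\ 0,\ e_2,\ e_3,\ e_4,\ e_0-e_1,\ g,\ g+e_5,\ g+e_6,\ g+e_7,\ g+e_8).
\]
These classes have degrees $-2,0,-1,-1,-1,-2,-1,-2,-2,-2,-2$. Each difference $N=l_j-l_i$ with $i<j$ satisfies $N^2+K\cdot N=-2$, that is, $\chi(-N)=0$.

We look for line bundles $L_i$ of class $l_i$. The pair $(L_i,L_j)$ is exceptional if neither $L_i\otimes L_j^{-1}$ nor $\omega\otimes L_j\otimes L_i^{-1}$ has sections. The classes $M$ of these two bundles satisfy $M^2=K\cdot M-2$, and such a class is not effective on $X$ if $K\cdot M\le1$. So conditions arise only for the pair $(1,2)$ and for the pairs
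\[
(1,3),\ (1,4),\ (1,5),\qquad (2,8),\ (2,9),\ (2,10),\ (2,11),\qquad (6,7),\ (1,7),\ (2,6).
\]
For each of these ten pairs the condition is that one bundle, of a class $M$ as in Lemma~\ref{twists}, has no sections.

Take $L_1=\CO_X(-D)$ and $L_2=\CO_X$. This pair is exceptional since $H^\bullet(\CO_D)=\C$. By Lemma~\ref{twists} we can choose $L_3,L_4,L_5$, then $L_8,\dots,L_{11}$, and then $L_7\otimes L_6^{-1}$, so that the first eight conditions hold. Five choices of $L_6$ remain. For both $(1,7)$ and $(2,6)$ we have $M-K=2e_0-e_2-\dots-e_8$. This class has intersection number $-3$ with $D$, whereas $D\cdot\Gamma\ge-2$ for every curve $\Gamma$. So each of the last two conditions excludes at most two choices, and some choice satisfies both.

We have obtained an exceptional collection of length $11=\dim\HH_\bullet(X)$. By additivity \cite{K09}, $\HH_\bullet(\CA)=0$. The link $(1,2)$ is primitive of degree $2$, so $\NHH^2(\CB)=0$ and $\NHH^3(\CB)\ne0$ by Corollary~\ref{ample} and Proposition~\ref{three}.

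The conormal and Euler sequences give $H^0(\Omega_Y(1))=0$, so $H^2(T_X)=0$. Together with Kodaira vanishing this gives $\HH^3(X)=0$. Also $\HH^2(X)=H^1(T_X)$ has dimension $10-2K^2=8$. By \eqref{les}, $\dim\HH^2(\CA)=8+\dim\NHH^3(\CB)>8$.
\end{proof}

\subsection{Campedelli surfaces}

The converse of the first claim of Proposition~\ref{three} is false.

\begin{proposition}
There is a surface with ample $K$ and an exceptional pair of line bundles of height $3$ whose helix has no links.
\end{proposition}

\begin{proof}
Let $V\subset\PP^2\times\PP^2$ be the flag variety, with hyperplane classes $H_1,H_2$. Let $G=(\ZZ/3)^2\subset\mathrm{PGL}_3$ be the image of the Heisenberg group. By \cite[\S3.2]{MP} there is a smooth $Y\in|3H_1+3H_2|$ on which $G$ acts freely, and $X=Y/G$ has $p_g=q=0$.

Put $\alpha_1=2H_1-H_2$ and $\alpha_2=2H_2-H_1$. The bundles $\CO(-\alpha_i)$ are the relative canonical bundles of the two projections $V\to\PP^2$, so they descend to $X$. The bundle $\omega_Y$ is $\CO_Y(\alpha_1+\alpha_2)$ twisted by a character. This character is trivial, because $p_g(X)=0$ and $H^0(\CO_Y(\alpha_1+\alpha_2))=\mathfrak{sl}_3$ contains every nontrivial character of $G$.

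Each of $\alpha_1$ and $\alpha_1-Y=-H_1-4H_2$ has degree $-1$ on the fibres of one projection, so $\CO_Y(\alpha_1)$ is acyclic. Thus $(\CO_X,\CO_X(-\alpha_1))$ is an exceptional pair. The consecutive differences in its helix are $-\alpha_1$ and $-\alpha_2$. They have degree $-1$, so there are no links.

The invariant generators of $H^1(V,\CO(-\alpha_i))=\C$ restrict to classes $\eta_i\in H^1(\CO_X(-\alpha_i))$, which are nonzero by Kodaira vanishing for $\CO_V(-\alpha_i-Y)$. Their product vanishes, since $H^2(V,\CO(-H_1-H_2))=0$. So $\eta_1\otimes\eta_2$ gives a nonzero element of $\NHH^3$.
\end{proof}

\subsection{Nonminimal surfaces}

\begin{proposition}\label{nonminimal}
Let $S$ be a surface with $p_g=q=0$ and let $m\ge2$. Some blowup of $S$ carries an exceptional collection of line bundles of height at most $3-m$.
\end{proposition}

\begin{proof}
Blow up $m$ distinct points of $S$, with exceptional curves $G_1,\dots,G_m$. Away from these, make $m$ successive blowups, each after the first centred on the exceptional curve of the previous one. Denote the resulting surface by $S'$, and the total transforms of these $m$ exceptional curves by $F_1,\dots,F_m$. Each $F_s$ contains the curve $F_m$. Finally, let $X$ be the blowup of $S'$ in $m$ disjoint sets $Z_1,\dots,Z_m\subset F_m$ of $N$ points each, with exceptional divisors $R_1,\dots,R_m$. For $1\le s\le m$ put
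\[
L_{2s-1}=\CO_X(G_s-F_1-\dots-F_s-R_1-\dots-R_{s-1}),\qquad L_{2s}=L_{2s-1}(F_s).
\]
For $i<j$ the bundle $L_i\otimes L_j^{-1}$ is either $\CO_X(-F_s)$, or $\CO_X(G_s-G_t)$ twisted by a sum of distinct $F$'s and $R$'s. Its derived direct image on a suitable intermediate surface is the ideal sheaf of a point, which is acyclic. So the collection is exceptional.

Every factor of a word has the form $H^k(S',M\otimes\CI_Z)$, where $M$ is a line bundle independent of $N$ and $Z$ is a union of some of the $Z_s$. As $N\to\infty$, its dimension is bounded for $k\neq1$ and is $O(N)$ for $k=1$.

In $\Ext^1(L_{2s},L_{2s+1})=H^1(S',M\otimes\CI_{Z_s})$, for $1\le s\le m$, consider the image $U_s$ of $H^0(M|_{Z_s})$. It has dimension $N-O(1)$. It is killed by the sections defining $F_1,\dots,F_m$, because they vanish on $Z_s$. Therefore
\[
\bigotimes_{s=1}^m\big(\Hom(L_{2s-1},L_{2s})\otimes U_s\big)
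\]
consists of $d_1$-cycles of total degree $3-m$, and it has dimension $N^m-O(N^{m-1})$. No differential hits it, as $p$ is maximal. The differentials $d_r$ with $r\ge2$ map it to subquotients of words with fewer than $m$ factors $\Ext^1$, and these have dimension $O(N^{m-1})$. So $\NHH^{3-m}\ne0$ for large $N$.
\end{proof}

\subsection{Fake projective planes}

Let $X$ be a fake projective plane with automorphism group of order $21$. By \cite{GKMS} there is a cubic root $\CO(1)$ of $\omega$ such that $(L_1,L_2,L_3)=(\CO,\CO(-1),\CO(-2))$ is an exceptional collection.

\begin{proposition}\label{complexes}
The heights of single exceptional objects on $X$ are unbounded below.
\end{proposition}

\begin{proof}
By Kodaira vanishing and Riemann--Roch, the spaces $\Ext^\bullet(L_i,L_j)$ for $i<j$, and $\Ext^\bullet(L_i,L_j\otimes\omega^{-1})$ for all $i,j$, are nonzero and concentrated in degree $2$. For degree reasons all $A_\infty$-actions of the former on the latter vanish. So the bimodule $\RHom(-,-\otimes\omega^{-1})$ over $\langle L_1,L_2,L_3\rangle$ is a direct sum of simple bimodules. Hence, for $E$ in this category and $W=\RHom(L_3,E)$, the complex $\RHom(E,E\otimes\omega^{-1})$ has the direct summand $W^\vee\otimes W\otimes H^2(X,\omega^{-1})[-2]$. If $E$ is exceptional and the extreme degrees of $H^\bullet(W)$ differ by $w$, the height of $E$ is therefore at most $4-w$.

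Let $E_1=L_3$ and let $E_0$ be the left mutation of $L_2$ through $L_1$. The mutation triangle shows that, after a shift of $E_0$, the cohomology of $U=\RHom(E_0,E_1)$ is nonzero exactly in degrees $0$ and $1$. Define exceptional objects $E_m$ by the triangles
\[
E_{m-1}\to U_m^\vee\otimes E_m\to E_{m+1},\qquad U_m=\RHom(E_{m-1},E_m),
\]
so that $U_m$ is alternately $U$ and $U^\vee$. Put $W_m=\RHom(L_3,E_m)$. Then $W_1=\C$, $W_2=U^\vee$, and $W_{m+1}$ is the cone of $W_{m-1}\to U_m^\vee\otimes W_m$. By induction on $m\ge2$, if $W_{m-1}$ has extreme degrees $\alpha\le\beta$, then $U_m^\vee\otimes W_m$ has extreme degrees $\alpha-1$ and $\beta+1$, and hence so does $W_{m+1}$. So the extreme degrees of $W_m$ differ by $m-1$, and $E_m$ has height at most $5-m$.
\end{proof}

\section{Injectivity for arbitrary collections}

Proposition~\ref{complexes} shows that the cohomological amplitude of the objects can make the height arbitrarily small. The low degree classes that arise in this way are, however, killed by $\rho$. Recall that a {\sf block} is a set of mutually orthogonal exceptional objects. A collection of length $n$ is a union of at most $n$ consecutive blocks.

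\begin{theorem}\label{general}
Let $X$ be a smooth projective variety of dimension $d$, and let $\CA$ be the orthogonal to an exceptional collection $E_1,\dots,E_n$ which is a union of $b$ consecutive blocks. Then $\HH^k(X)\to\HH^k(\CA)$ is injective for $k\le d-b$.
\end{theorem}

\begin{proof}
Represent each $E_i$ by a bounded complex of injective quasicoherent sheaves. Put $E=\bigoplus E_i$ and let $R=\bigoplus_i\C\,\mathrm{id}_{E_i}\oplus\bigoplus_{i<j}\Hom^\bullet(E_i,E_j)$, a DG-algebra acting on $E$. By \cite[Proposition 2.4]{K15} and Morita invariance, $Q\cong E^\vee\boxtimes^{\mathbf L}_RE$, and $Q\to\CO_\Delta$ is the evaluation morphism.

The canonical truncations satisfy $\tau_{\le a}R\cdot\tau_{\le a'}E\subset\tau_{\le a+a'}E$, and likewise for the product in $R$. Form the Rees objects
\[
\tilde R=\bigoplus_{a\in\ZZ}(\tau_{\le a}R)\,t^a,\qquad \tilde E=\bigoplus_{a\in\ZZ}(\tau_{\le a}E)\,t^a ,
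\]
and call $a$ the weight. The $\tilde R$-module $\tilde E$ is perfect over $\CO_X[t]$, being a finite iterated extension of the modules $\CH^a(E)[-a]\otimes t^a\C[t]$. Let $\tilde E^\vee$ be its derived dual over $\CO_X[t]$. Evaluation gives a morphism
\[
\tilde Q:=\tilde E^\vee\boxtimes^{\mathbf L}_{\tilde R}\tilde E\to\CO_\Delta[t]
\]
which preserves weights and specializes at $t=1$ to $Q\to\CO_\Delta$.

We compute the derived specialization of $\tilde Q$ at $t=0$ by the reduced bar resolution. It is a finite iterated extension of objects
\[
(\CH^i(E_{a_p})[-i])^\vee\boxtimes\CH^j(E_{a_0})[-j]\otimes\bigotimes_{s=1}^p\big(\Ext^{k_s}(E_{a_{s-1}},E_{a_s})[-k_s]\big)\,[p]
\]
with $a_0<\dots<a_p$, of weight $a=j-i+\sum k_s$. Such an object vanishes unless $p\le b-1$, and it is a direct sum of copies of $\CH^i(E_{a_p})^\vee\boxtimes\CH^j(E_{a_0})[p-a]$.

In particular, the weight component $\tilde Q_a$ is isomorphic to $Q$ for $a\gg0$, and the cone $Q'$ of $\tilde Q_{-1}\to Q$ is an iterated extension of the above objects with $a\ge0$. Since $\CO_\Delta[t]$ is zero in weight $-1$, the morphism $Q\to\CO_\Delta$ factors through $Q'$. For coherent sheaves $F$ and $G$ we have
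\[
\Hom(\CO_\Delta,F^\vee\boxtimes G[m])=\Ext^{m-d}(F,G\otimes\omega^{-1}),
\]
which vanishes for $m<d$. If $k\le d-b$ then $k+p-a<d$ for all the terms of $Q'$, so $\Hom(\CO_\Delta,Q'[k])=0$. Thus $\rho$ is zero in degree $k$, and we conclude by \eqref{les}.
\end{proof}

The range is optimal for all $1\le b\le d+1$. The orthogonal to $b$ consecutive line bundles on $\PP^d$ is generated by a strong exceptional collection of length $d-b+1$. So its Hochschild cohomology vanishes in degree $d-b+1$, while $\HH^{d-b+1}(\PP^d)\neq0$.

\end{document}
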